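\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\M}{\overline{M}}
\newcommand{\Eff}{\operatorname{Eff}}
\newcommand{\PEff}{\overline{\operatorname{Eff}}}
\newcommand{\irr}{\delta_{\mathrm{irr}}}

\title{Extreme Boundary Strata in the Pseudoeffective Cones of $\overline{M}_{g,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every boundary stratum of rational tails type on $\M_{g,n}$ spans an extreme ray of the pseudoeffective cone of cycles. This settles the rational tails case of a conjecture of Blankers, in a stronger form than conjectured, and it includes all boundary strata of $\M_{0,n}$. More generally, we prove extremality for every stratum whose rational components lie on rational tails, provided it is of compact type or has no elliptic component. Along the way we find explicit simplicial faces of the pseudoeffective cones of $\M_g$ in every codimension less than $g$.
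\end{abstract}

\maketitle

\section{Introduction}

Few extreme rays of the pseudoeffective cone $\PEff_d(X)$ are known when $1<d<\dim X-1$, even for varieties whose divisors and curves have been studied closely. On $X=\M_{g,n}$ the obvious candidates are the boundary strata $\Delta_\Gamma$, indexed by stable graphs $\Gamma$.

Chen and Coskun \cite{CC15} began the study of these classes. They proved that the codimension two strata of $\M_g$ and $\M_{0,n}$ are extreme in the effective cone, and they found some extreme strata of higher codimension. Schaffler \cite{Sch15} treated the two-dimensional strata of $\M_{0,7}$. Blankers \cite{Bla22} proved extremality in the effective cone for all strata in genus $0$ and for a large collection of strata of rational tails type in higher genus. He conjectured that every boundary stratum is extreme. Some restriction is needed here, since certain one-dimensional strata with rational components on cycles are not extreme (Example \ref{notExtreme}).

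An extreme ray of $\Eff_d(X)$ need not remain extreme in the closure $\PEff_d(X)$, and much less is known about the closure. The usual argument shows that each subvariety in an effective decomposition of $\Delta_\Gamma$ is contracted by some morphism. It does not pass to limits, because subvarieties that are not contracted can converge, after scaling, to a class that is \cite{DJV13,FL16}. For the closed cone, Choi \cite{Cho25} decided the extremality of many one-dimensional strata. Dutour Sikiri\'c and Jovinelly \cite{DJ22} constructed extreme rays of $\PEff^2(\M_{0,n+1})$ from nonboundary divisors on $\M_{0,n}$. Our main result holds in the closed cone and in any codimension.

\begin{thm}\label{mainThm}
Let $\Gamma$ be a stable graph of genus $g$ with $n$ legs. If $g>0$, assume that every vertex of genus $0$ lies on a rational tail, and that either $\Gamma$ is a tree or $\Gamma$ has no vertex of genus $1$. Then $[\Delta_\Gamma]$ is extreme in the pseudoeffective cone of $\M_{g,n}$.
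\end{thm}

\begin{cor}\label{rtCor}
For all $g$ and $n$, every boundary stratum of rational tails type is extreme in the pseudoeffective cone of $\M_{g,n}$. In particular, this holds for every boundary stratum of $\M_{0,n}$.
\end{cor}

Theorem \ref{mainThm} is assembled from two results. The first concerns strata with no rational components. Let $\mathcal{T}_c$ be the set of stable trees with $c$ edges whose vertices all have positive genus. Let $\mathcal{G}_c$ be the set of stable graphs with $c$ edges whose vertices all have genus at least $2$. We call a subvariety \emph{isolated} if its class is not a limit of effective combinations of other subvarieties (Definition \ref{isolatedDef}).

\begin{thm}\label{faceThm}
Let $g\geq 2$, $c\geq 1$, and let $\mathcal{S}$ be $\mathcal{T}_c$ or $\mathcal{G}_c$. The classes $[\Delta_\Gamma]$ with $\Gamma\in\mathcal{S}$ are linearly independent and generate a face of $\PEff^c(\M_{g,n})$. Each of these strata is isolated.
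\end{thm}

\begin{cor}\label{countCor}
For fixed $c$, the proportion of codimension $c$ strata of $\M_g$ that are extreme in $\PEff^c(\M_g)$ is $1-O(1/g)$. The cone $\PEff^{g-1}(\M_g)$ has a simplicial face whose dimension is the number of trees on $g$ unlabeled vertices.
\end{cor}

The second result attaches rational tails, and applies to classes other than strata. Fix $R\subset\{1,\ldots,n\}$ with $2g-2+|R|>0$, and a partition $\{1,\ldots,n\}=\bigsqcup_{i\in R}I_i$ with $i\in I_i$. Gluing a rational curve marked by $I_i$ at the marking $i$, whenever $|I_i|\geq 2$, defines
\begin{equation}\label{gluing}
j:\M_{g,R}\times G\rightarrow \M_{g,n},\qquad G=\prod_{|I_i|\geq 2}\M_{0,I_i\cup\{*\}}.
\end{equation}

\begin{thm}\label{tailThm}
Let $Z\subset\M_{g,R}$ be an isolated subvariety of positive dimension such that $[Z]\cdot\psi_i\neq 0$ whenever $|I_i|\geq 2$. Let $S$ be extreme in $\PEff_t(G)$. Then $j_*([Z]\times S)$ is extreme in the pseudoeffective cone of $\M_{g,n}$.
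\end{thm}

For a single tail with two markings attached to a nonboundary divisor in genus $0$, this recovers a result of \cite[Section~5]{DJ22}. Step 2 of our proof uses the comparison of $\psi_i$ with its pullback in the same way as that paper. Sorting cycles by the dimension of their Torelli fibers, as we do in Section \ref{Section3}, is an idea of Chen and Coskun \cite{CC15}. We make it quantitative so that it survives limits, and we handle elliptic components by replacing $\lambda$ with $12\lambda-\irr$.

We do not classify all extreme strata. Our arguments leave open the strata with rational components outside the tails, and the strata of noncompact type with elliptic components.

Section \ref{Section2} fixes notation. Section \ref{Section3} gives a uniform lower bound for certain intersection numbers, and Section \ref{Section4} uses it to prove Theorem \ref{faceThm}. Section \ref{Section5} proves Theorem \ref{tailThm}. Section \ref{Section6} contains the proofs of Theorem \ref{mainThm} and the corollaries.

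\section{Background and Notation}\label{Section2}

\subsection{Background}
We work over $\mathbb{C}$, and subvarieties are closed and irreducible. Let $X$ be a product of spaces $\M_{g,n}$. Its rational Chow groups carry an intersection product \cite{Mum83}. We write $N_d(X)$ for the real vector space of $d$-cycles modulo numerical equivalence, and $\PEff_d(X)=\PEff^{\dim X-d}(X)$ for the closure of the cone of effective classes. A nonzero class is \emph{extreme} if, whenever it is written as a sum of two pseudoeffective classes, both are multiples of it. Let $A$ be ample on $X$. We use three standard facts.
\begin{enumerate}
\item[(P1)] The function $\alpha\mapsto\alpha\cdot A^d$ is positive on $\PEff_d(X)\setminus\{0\}$, and the part of $\PEff_d(X)$ on which it is at most $1$ is compact.
\item[(P2)] Multiplication by a nef divisor preserves pseudoeffectivity.
\item[(P3)] If $G$ is a product of spaces $\M_{0,k}$, then its Chow ring is generated by boundary divisors, and $A_*(Y\times G)=A_*(Y)\otimes A_*(G)$ for every variety $Y$.
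\end{enumerate}
For (P1) and (P2), see \cite{FL17}; one reduces to the smooth case because $X$ is a finite quotient of a smooth projective variety \cite{BP00}. Fact (P3) is due to Keel \cite{Kee92}.

\begin{lem}\label{compareLem}
Let $N_1,N_2$ be nef divisors on a projective variety, and suppose $N_1-N_2$ is numerically equivalent to an effective $\mathbb{Q}$-Cartier divisor $E$. If $Y\not\subset\operatorname{Supp}E$ is a subvariety and $\theta$ is a product of $\dim Y-k$ nef divisors, then $Y\cdot N_1^k\,\theta\geq Y\cdot N_2^k\,\theta$.
\end{lem}
\begin{proof}
We have $N_1^k-N_2^k\equiv E\cdot\sum_a N_1^aN_2^{k-1-a}$, and $Y\cdot E$ is effective.
\end{proof}

\begin{defn}\label{isolatedDef}
For a subvariety $Z\subset X$ of dimension $d$, let $\mathcal{E}_Z\subset N_d(X)$ be the closed cone generated by the $d$-dimensional subvarieties other than $Z$. We say that $Z$ is \emph{isolated} if $[Z]\notin\mathcal{E}_Z$.
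\end{defn}

For example, $X$ itself is isolated, and so is a prime divisor $D$ covered by irreducible curves of a class $C$ with $C\cdot D<0$. If $Z$ is isolated, then (P1) gives
\begin{equation}\label{isolatedEq}
\mathcal{E}_Z\cap\mathbb{R}[Z]=\{0\}\qquad\text{and}\qquad\PEff_d(X)=\mathcal{E}_Z+\mathbb{R}_{\geq 0}[Z].
\end{equation}
It follows that $[Z]$ is extreme.

\subsection{Notation}
Let $\Gamma$ be a stable graph whose vertices $v$ have genus $g_v$ and valence $n_v$, counting legs. The stratum $\Delta_\Gamma$ is the image of the finite gluing map
$$\xi_\Gamma:\M_\Gamma=\prod_v\M_{g_v,n_v}\rightarrow\M_{g,n}.$$
The \emph{open stratum} $\Delta_\Gamma^\circ$ consists of the curves with dual graph exactly $\Gamma$. We write $c(\Gamma)$ for the number of edges, and $v_0(\Gamma)$, $v_1(\Gamma)$ for the numbers of vertices of genus $0$ and $1$. A \emph{rational tail} is a subgraph of genus $0$ joined to the rest of $\Gamma$ by a single edge. A stratum is of \emph{rational tails type} if some vertex has genus $g$. Note that
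\begin{equation}\label{countEq}
\sum_v n_v=2c(\Gamma)+n,\qquad \sum_{g_v\geq 2}(3g_v-3)=3g-3-3c(\Gamma)+3v_0(\Gamma).
\end{equation}

Divisor classes are taken on the stack, and \cite{ACG11} is our reference for their basic properties. The classes $\lambda$ and $\psi_i$ are nef, and $\kappa=12\lambda-\delta$ is ample on $\M_g$ for $g\geq2$. For $g\geq 1$, we let $\omega_i$ be the pullback of $\psi_i$ from $\M_{g,\{i\}}$. Then $\psi_i=\omega_i+\sum_{I\ni i}\delta_{0,I}$, and $\omega_i=\lambda$ when $g=1$.

Let $\tau$ be the Torelli morphism from $\M_{g,n}$ to the Satake compactification of $A_g$ \cite{Nam73}. It sends a curve to the Jacobian of its normalization, and $\lambda$ is the pullback of an ample class. By the Torelli theorem and \eqref{countEq}, the image of $\Delta^\circ_\Gamma$ has dimension $m(\Gamma)$ and the fibers of $\tau|_{\Delta_\Gamma^\circ}$ have dimension $\varphi(\Gamma)$, where
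\begin{equation}\label{torelliEq}
\begin{aligned}
m(\Gamma)&=3g-3-3c(\Gamma)+3v_0(\Gamma)+v_1(\Gamma),\\
\varphi(\Gamma)&=2c(\Gamma)+n-3v_0(\Gamma)-v_1(\Gamma).
\end{aligned}
\end{equation}

\section{Uniform Bounds on Intersection Numbers}\label{Section3}

The following lemma is close to the results of Fulger and Lehmann on the contractibility index \cite{FL16}. We include a proof of the form we need.

\begin{lem}\label{uniformLem}
Let $f:X\rightarrow B$ be a morphism of projective varieties, with $A$ ample on $X$ and $H$ ample on $B$. Let $U\subset X$ be open, and suppose all fibers of $f|_U$ have dimension at most $\varphi$. If $0\leq q\leq d-\varphi$, then there is $\epsilon>0$ such that every $d$-dimensional subvariety $Y$ meeting $U$ satisfies
$$Y\cdot(f^*H)^qA^{d-q}\geq\epsilon\, Y\cdot A^d.$$
\end{lem}
\begin{proof}
We may assume that $A$ is very ample and that $U\neq\emptyset$. By induction on $\dim X$, it suffices to prove the bound for those $Y$ that are not contained in some fixed proper closed subset of $X$.

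Let $k\leq\varphi$ be the dimension of a general fiber of $X\rightarrow f(X)$. A general choice of $k+1$ sections of $A$ gives a rational map $h:X\dashrightarrow\mathbb{P}^k$ such that $(f,h)$ is generically finite. Resolve $h$ by a birational morphism $X'\rightarrow X$, and let $M=h^*\mathcal{O}(1)$. We omit pullbacks from the notation. Then $M$ is nef, $M^{k+1}=0$, and $A-M$ is effective. Since $H+M$ is nef and big, $H+M-\eta A$ is $\mathbb{Q}$-effective for some rational $\eta>0$.

Remove from consideration the images of these two effective divisors and of the exceptional locus. For any remaining $Y$, Lemma \ref{compareLem} applied to its strict transform $Y'$ gives
$$\eta^d\,Y\cdot A^d\leq Y'\cdot(H+M)^d=\sum_{a\leq k}\binom{d}{a}Y'\cdot H^{d-a}M^a\leq\sum_{a\leq k}\binom{d}{a}Y\cdot H^{d-a}A^a.$$
In each term $d-a\geq q$. As $CA-H$ is ample for large $C$, each term is at most a constant times $Y\cdot H^qA^{d-q}$.
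\end{proof}

Next we restrict $12\lambda-\irr$ to a stratum. We call a half-edge \emph{nonseparating} if it belongs to an edge that lies on a cycle.

\begin{lem}\label{restrictLem}
Let $\Gamma$ be a stable graph of genus $g\geq 2$. Let $f:\M_\Gamma\rightarrow\prod_{g_v\geq 2}\M_{g_v}$ be the forgetful map, and let $H$ be the sum of the classes $\kappa$ on the factors of the target. Then
$$\xi_\Gamma^*(12\lambda-\irr)=f^*H+\sum_h\omega_h+E,$$
where $h$ runs over the nonseparating half-edges at vertices of positive genus, and $E$ is an effective $\mathbb{Q}$-divisor supported on the boundary of $\M_\Gamma$. In particular, $12\lambda-\irr$ is nef. If $\Gamma$ is a tree, then $\xi_\Gamma^*(12\lambda-\irr)$ is a pullback under $f$.
\end{lem}
\begin{proof}
Let $\mathcal{N}_v$ be the set of nonseparating half-edges at $v$. Let $\mathcal{D}_v$ be the set of boundary divisors of $\M_{g_v,n_v}$, other than $\irr$, whose new node is nonseparating on the glued curve. The formula for restricting boundary classes gives $\xi_\Gamma^*(12\lambda-\irr)=\sum_vL_v$, where $L_v$ is the class
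$$L_v=(12\lambda-\irr)+\sum_{h\in\mathcal{N}_v}\psi_h-\sum_{D\in\mathcal{D}_v}D$$
on $\M_{g_v,n_v}$. Each $D\in\mathcal{D}_v$ has an element of $\mathcal{N}_v$ on both sides of its node.

Suppose $g_v\geq 1$. If $g_v=1$, then $12\lambda-\irr=0$. If $g_v\geq2$, then $12\lambda-\irr$ is the pullback of $\kappa$ plus the sum of all boundary divisors with two components of positive genus. This sum cancels the divisors of that kind in $\mathcal{D}_v$. Any other $D\in\mathcal{D}_v$ is $\delta_{0,I}$ with $I\cap\mathcal{N}_v\neq\emptyset$, and it is cancelled by a term of $\psi_h=\omega_h+\sum_{I\ni h}\delta_{0,I}$.

Suppose $g_v=0$, so that $12\lambda-\irr=0$. Either $\mathcal{N}_v$ is empty and $L_v=0$, or $|\mathcal{N}_v|\geq 2$. In genus $0$, the class $\psi_h+\psi_{h'}$ is the sum of the boundary divisors separating $h$ from $h'$. Summing over pairs in $\mathcal{N}_v$, we find
$$\sum_{h\in\mathcal{N}_v}\psi_h=\sum_D\frac{a_Db_D}{|\mathcal{N}_v|-1}D,$$
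where $D$ splits $\mathcal{N}_v$ into sets of sizes $a_D$ and $b_D$. For $D\in\mathcal{D}_v$ both sizes are positive, so the coefficient of $D$ is at least $1$.

This proves the formula. Nefness, which goes back to Faber \cite{Fab96}, follows by applying the formula to the open stratum that contains the generic point of a given curve. If $\Gamma$ is a tree, then all the sets $\mathcal{N}_v$ and $\mathcal{D}_v$ are empty, which gives the last claim.
\end{proof}

For the rest of this section and the next, fix $g\geq 2$, $c\geq 1$ and an ample divisor $A$ on $\M_{g,n}$. Let $(\mathcal{S},L)$ be either $(\mathcal{T}_c,\,12\lambda-\irr)$ or $(\mathcal{G}_c,\,\lambda)$. We assume $\mathcal{S}\neq\emptyset$ and set
$$m=3g-3-3c\geq 0,\qquad d=3g-3+n-c=m+2c+n,\qquad \Theta=L^{m+1}A^{d-m-1}.$$

\begin{prop}\label{supportProp}
We have $\Delta_\Gamma\cdot\Theta=0$ for all $\Gamma\in\mathcal{S}$. There is $\epsilon>0$ such that every other $d$-dimensional subvariety $Y\subset\M_{g,n}$ satisfies $Y\cdot\Theta\geq\epsilon\,Y\cdot A^d$.
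\end{prop}
\begin{proof}
For $\Gamma\in\mathcal{S}$, the class $\xi_\Gamma^*L$ is pulled back from a variety of dimension $m$. This follows from Lemma \ref{restrictLem} and \eqref{countEq} in the first case, and from \eqref{torelliEq} in the second. Hence $\Delta_\Gamma\cdot\Theta=0$.

There are finitely many stable graphs. We may therefore fix a graph $\Gamma'$ and consider only those $Y$ whose generic point lies in $\Delta^\circ_{\Gamma'}$. Since $\dim Y=d$, we have $c(\Gamma')\leq c$.

\textbf{Case 1:} Suppose $c(\Gamma')<c$, so that $2c(\Gamma')+n\leq d-m-2$. If $L=\lambda$, then $\varphi(\Gamma')\leq d-m-2$. The claim follows from Lemma \ref{uniformLem}, applied to $\tau|_{\Delta_{\Gamma'}}$ with $U=\Delta_{\Gamma'}^\circ$ and $q=m+1$.

If $L=12\lambda-\irr$, choose a subvariety $Y'\subset\M_{\Gamma'}$ mapping onto $Y$. It is not contained in the boundary of $\M_{\Gamma'}$. Lemmas \ref{restrictLem} and \ref{compareLem} give
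\begin{equation}\label{lowerEq}
Y'\cdot\xi_{\Gamma'}^*\Theta\geq Y'\cdot\Big(f^*H+\sum_h\omega_h\Big)^{m+1}(\xi_{\Gamma'}^*A)^{d-m-1}.
\end{equation}
The classes $\omega_h$ are nef, so dropping them can only lower the right side. The fibers of $f$ have dimension $2c(\Gamma')+n-3v_0(\Gamma')\leq d-m-2$, and $\xi_{\Gamma'}^*A$ is ample. The claim again follows from Lemma \ref{uniformLem}, after dividing by the degree of $Y'\rightarrow Y$.

\textbf{Case 2:} Suppose $c(\Gamma')=c$, so that $Y=\Delta_{\Gamma'}$. We must show that $Y\cdot\Theta>0$ when $\Gamma'\notin\mathcal{S}$. If $L=\lambda$, then $\Gamma'$ has a vertex of genus $0$ or $1$. Hence $m(\Gamma')\geq m+1$ by \eqref{torelliEq}, as required.

If $L=12\lambda-\irr$, use \eqref{lowerEq} with $Y'=\M_{\Gamma'}$. The target of $f$ has dimension $m+3v_0(\Gamma')$, so the right side is positive when $v_0(\Gamma')>0$. Otherwise $\Gamma'$ is not a tree, and it has a nonseparating half-edge $h$ at a vertex of positive genus. Now $(f^*H)^m$ is a positive multiple of a fiber of $f$. On this fiber $\omega_h$ is nef and not numerically trivial: it is the pullback of the canonical class of the component when $g_v\geq 2$, and it is the class $\lambda$ of the factor $\M_{1,n_v}$ when $g_v=1$. So the term containing $(f^*H)^m\omega_h$ is positive.
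\end{proof}

\section{Proof of Theorem \ref{faceThm}}\label{Section4}

It remains to show that the strata in $\mathcal{S}$ are linearly independent. For trees we construct test cycles.

\begin{lem}\label{treeLem}
The classes $[\Delta_\Gamma]$ with $\Gamma\in\mathcal{T}_c$ are linearly independent in $N_d(\M_{g,n})$.
\end{lem}
\begin{proof}
Fix $\Gamma\in\mathcal{T}_c$ and choose a root. For each of the $c$ other vertices $v$, we construct a family of stable curves of type $(g_v,n_v)$ over a complete curve $B_v$.

Let $B_v$ be the modular curve $X(N)$, with $N$ large. Its universal generalized elliptic curve has $N^2$ disjoint sections through the smooth locus \cite{DR73}. Keep $n_v+2(g_v-1)$ of these sections and stabilize. Each fiber is a smooth curve or a polygon, so the family misses every divisor $\delta_{0,I}$. All of its $\psi$-classes therefore equal its Hodge class $\lambda_v$, which has positive degree. Now glue $g_v-1$ pairs of sections. We obtain a family of type $(g_v,n_v)$ in which no fiber has a separating node and every $\psi$-class is $\lambda_v$.

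At the root take a fixed smooth curve, and set $\lambda_v=0$ there. Gluing along $\Gamma$ defines a morphism
$$b_\Gamma:B=\prod_{v\neq\mathrm{root}}B_v\rightarrow\M_{g,n},\qquad\dim B=c.$$
Every fiber has exactly $c$ separating nodes, and these cut it into pieces arranged as in $\Gamma$. Thus $b_\Gamma(B)$ is disjoint from $\Delta_{\Gamma'}$ for every other $\Gamma'\in\mathcal{T}_c$. It also follows that the substack $\Delta_\Gamma$ has a single smooth branch at each point of $b_\Gamma(B)$. By the self-intersection formula, $\deg b_\Gamma^*[\Delta_\Gamma]$ is a positive multiple of
$$\int_B\prod_{\text{edges }uv}(-\lambda_u-\lambda_v)=(-1)^c\prod_{v\neq\mathrm{root}}\deg\lambda_v\neq 0.$$
Here we used $\lambda_v^2=0$: the only surviving monomial takes from each edge the endpoint farther from the root. So the matrix $(\deg b_\Gamma^*[\Delta_{\Gamma'}])$ is diagonal and invertible.
\end{proof}

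For graphs with cycles we use the Hodge index theorem of de Cataldo and Migliorini. Recall that a morphism $W\rightarrow B$ is \emph{semismall} if $\dim W\times_BW\leq\dim W$.

\begin{thm}[{\cite[Theorem~2.4.1]{dCM02}}]\label{hodgeThm}
Let $W\rightarrow B$ be a semismall morphism of complex projective varieties, with $W$ smooth of dimension $2c$. If $Z_1,\ldots,Z_k$ are the $c$-dimensional components of a fiber, then the matrix $(-1)^c(Z_a\cdot Z_b)$ is positive definite.
\end{thm}

\begin{lem}\label{graphLem}
The classes $[\Delta_\Gamma]$ with $\Gamma\in\mathcal{G}_c$ are linearly independent in $N_d(\M_{g,n})$.
\end{lem}
\begin{proof}
Let $p:X\rightarrow\M_{g,n}$ be a finite cover by a smooth projective variety \cite{BP00}, and let $B$ be the Satake compactification, embedded by a multiple of $\lambda$. Let $X_1\subset X$ be the preimage under $\tau\circ p$ of a general linear section of $B$ of codimension $m$. Let $W\subset X_1$ be the intersection of $c+n$ general very ample divisors. By Bertini's theorem, $X_1$ and $W$ are smooth of pure dimensions $3c+n$ and $2c$.

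We claim that $W\rightarrow B$ is semismall. The preimage of an open stratum $\Delta_{\Gamma'}^\circ$ meets $X_1$ only if $m(\Gamma')\geq m$. Write $c'=c(\Gamma')$ for such a graph. By \eqref{torelliEq} we have both $\varphi(\Gamma')\leq 3c+n-c'$ and $\varphi(\Gamma')\leq 2c'+n$. The first bound when $c'\geq c$, and the second when $c'\leq c$, give $\varphi(\Gamma')-c'\leq c+n$. Therefore
\begin{align*}
\dim X_1\times_BX_1&\leq\max_{\Gamma'}\big(m(\Gamma')-m+2\varphi(\Gamma')\big)\\
&=\max_{\Gamma'}\big(3c+n+\varphi(\Gamma')-c'\big)\leq 4c+2n.
\end{align*}
Passing through two distinct points imposes two conditions on a very ample divisor. So each of the $c+n$ general divisors lowers the dimension of the off-diagonal part of the fiber product by $2$. This gives $\dim W\times_BW\leq 2c$, as claimed.

For $\Gamma\in\mathcal{G}_c$, the image $\tau(\Delta_\Gamma)$ has dimension $m$ and the general fiber has dimension $2c+n$. Hence $p^*[\Delta_\Gamma]$ restricts to a nonzero effective $c$-cycle $Z_\Gamma$ on $W$, each component of which is contracted to a point of $B$. As our choices are general, the generic points of $Z_\Gamma$ lie over $\Delta_\Gamma^\circ$. So the cycles $Z_\Gamma$ have no components in common.

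Suppose $\sum a_\Gamma[\Delta_\Gamma]$ is numerically trivial. Then $(\sum a_\Gamma Z_\Gamma)^2=0$. Components in different fibers are disjoint, so Theorem \ref{hodgeThm}, applied on each connected component of $W$, shows that all $a_\Gamma$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{faceThm}]
Since $\Theta$ is a product of nef divisors, the set
$$F=\{\alpha\in\PEff_d(\M_{g,n}):\alpha\cdot\Theta=0\}$$
is a face. It contains $[\Delta_\Gamma]$ for all $\Gamma\in\mathcal{S}$. Conversely, let $\alpha\in F$ be the limit of effective cycles $Y_s+\sum_{\Gamma\in\mathcal{S}}a_{\Gamma,s}\Delta_\Gamma$, where $Y_s$ has none of these strata as a component. Then $Y_s\cdot\Theta\rightarrow 0$, so $Y_s\cdot A^d\rightarrow 0$ by Proposition \ref{supportProp}. By (P1), $[Y_s]\rightarrow 0$, and hence $\alpha$ lies in the cone generated by the $[\Delta_\Gamma]$. These classes are independent by Lemmas \ref{treeLem} and \ref{graphLem}.

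If some $\Delta_\Gamma$ with $\Gamma\in\mathcal{S}$ were not isolated, we could run the same argument with $\alpha=[\Delta_\Gamma]$ and $a_{\Gamma,s}=0$ for all $s$. This would express $[\Delta_\Gamma]$ in terms of the other strata in $\mathcal{S}$, contradicting independence.
\end{proof}

\section{Proof of Theorem \ref{tailThm}}\label{Section5}

Let $Y$ be a product of spaces $\M_{g,n}$, and let $G$ be a product of spaces $\M_{0,k}$. By (P3), a class $\beta\in N_d(Y\times G)$ has K\"unneth components $\beta_a\in N_{d-a}(Y)\otimes N_a(G)$.

\begin{lem}\label{kunnethLem}
Let $A_2$ be ample on $G$. If $\beta$ is pseudoeffective and $\beta\cdot A_2^{t+1}=0$, then $\beta_a=0$ for all $a>t$.
\end{lem}
\begin{proof}
If $D_0,\ldots,D_t$ are ample on $G$, then $CA_2-D_i$ is ample for large $C$. By (P2), the pseudoeffective class $\beta\cdot D_0\cdots D_t$ is a summand of $C^{t+1}\beta\cdot A_2^{t+1}=0$, so it vanishes. By (P3), products of ample divisors span $N^a(G)$ for each $a$.
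\end{proof}

\begin{proof}[Proof of Theorem \ref{tailThm}]
Let $e=\dim Z$ and $d=e+t$. Put $P=\M_{g,R}\times G$, and let $\rho:\M_{g,n}\rightarrow\M_{g,R}$ be the forgetful map, so that $\rho\circ j$ is the first projection. Fix ample divisors $A$ on $\M_{g,n}$ and $H$ on $\M_{g,R}$. We write $H$ for the pullbacks of $H$ as well. We have $j^*A\equiv A_1+A_2$, with $A_1$ ample on $\M_{g,R}$ and $A_2$ ample on $G$. For $\gamma\in N_d(\M_{g,n})$, set
$$\mu(\gamma)=\gamma\cdot A^tH^e.$$

Suppose $j_*([Z]\times S)=\alpha+\alpha'$, where $\alpha$ and $\alpha'$ are limits of effective cycles. Sort the components $Y$ of these cycles into three types:
\begin{enumerate}
\item $\rho(Y)\neq Z$;
\item $\rho(Y)=Z$ and $Y\not\subset j(P)$;
\item $\rho(Y)=Z$ and $Y\subset j(P)$.
\end{enumerate}
Cycles of type (3) are pushforwards of effective cycles supported on $Z\times G$. By (P1), we may pass to subsequences along which each part converges, the third in $N_d(P)$. This gives
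$$\alpha=\gamma_1+\gamma_2+j_*\beta,\qquad\alpha'=\gamma_1'+\gamma_2'+j_*\beta'.$$

\textbf{Step 1:} We show that $\mu(\gamma_1)=\mu(\gamma_1')=0$. Let $Y$ be of type (1). If $\rho(Y)\subsetneq Z$, then $\rho_*(Y\cdot A^t)=0$. Otherwise $Y\cap\rho^{-1}(Z)$ is a proper closed subset of $Y$, and it contains no component of a general complete intersection representing $Y\cdot A^t$. In both cases $\rho_*(Y\cdot A^t)\in\mathcal{E}_Z$.

On the other hand, $\rho_*(Y\cdot A^t)$ is a multiple of $[Z]$ when $Y$ is of type (2) or (3), and $\rho_*((\alpha+\alpha')\cdot A^t)=(S\cdot A_2^t)[Z]$. Hence $\rho_*((\gamma_1+\gamma_1')\cdot A^t)$ lies in $\mathcal{E}_Z\cap\mathbb{R}[Z]$, and it is zero by \eqref{isolatedEq}.

\textbf{Step 2:} We show that $\mu(\gamma_2)=\mu(\gamma_2')=0$. For $i\in R$ and $k\in I_i\setminus\{i\}$, let $\pi_k:\M_{g,n}\rightarrow\M_{g,R\cup\{k\}}$ be the forgetful map. Consider the nef divisor
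$$N_k=\pi_k^*\psi_i=\rho^*\psi_i+\pi_k^*\delta_{0,\{i,k\}}.$$
The map $\pi_k\circ j$ has image in $\delta_{0,\{i,k\}}$, on which $\psi_i$ is trivial. So $j^*N_k=0$. As $\gamma_2$ is a pseudoeffective summand of $j_*([Z]\times S)$, we get
\begin{equation}\label{vanishEq}
\gamma_2\cdot N_kA^tH^{e-1}=0\qquad\text{for all }k\notin R.
\end{equation}

Suppose a stable curve $C$ lies in $\pi_k^{-1}(\delta_{0,\{i,k\}})$ for all pairs $i,k$ as above. Then the contraction $C\rightarrow\rho(C)$ sends the markings in $I_i$, and no others, to the marking $i$. When $|I_i|\geq 2$, the preimage of that point is a rational tail marked by $I_i$. Thus $C\in j(P)$. It follows that each $Y$ of type (2) satisfies $\pi_k(Y)\not\subset\delta_{0,\{i,k\}}$ for some $i$ and $k$. Since $\rho_*(Y\cdot A^t)$ is a multiple of $[Z]$, Lemma \ref{compareLem} gives
$$Y\cdot N_kA^tH^{e-1}\geq Y\cdot\rho^*\psi_i\,A^tH^{e-1}=\frac{Z\cdot\psi_iH^{e-1}}{Z\cdot H^e}\,\mu(Y).$$
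The ratio is positive by (P1), because $[Z]\cdot\psi_i$ is pseudoeffective and nonzero. So there is $\epsilon>0$ such that $\sum_kY\cdot N_kA^tH^{e-1}\geq\epsilon\mu(Y)$ for all $Y$ of type (2). Passing to the limit and using \eqref{vanishEq}, we find $\mu(\gamma_2)=0$. The same argument applies to $\gamma_2'$.

\textbf{Step 3:} We determine the lowest K\"unneth component of $\beta$. By Steps 1 and 2 and (P1), the pseudoeffective classes $\gamma_1\cdot H^e$, $\gamma_2\cdot H^e$, $\gamma_1'\cdot H^e$ and $\gamma_2'\cdot H^e$ all vanish. Hence
\begin{equation}\label{fiberEq}
j_*\big((\beta+\beta')\cdot H^e\big)=j_*\big(([Z]\times S)\cdot H^e\big).
\end{equation}
The class $\beta$ is a limit of cycles on $Z\times G$, and $\dim Z=e$. By (P3), $\beta_a=0$ for $a<t$, and $\beta_t=[Z]\times b$ for some $b\in N_t(G)$. The class $b$ is pseudoeffective, since $(Z\cdot H^e)\,b$ is the pushforward of $\beta\cdot H^e$ to $G$. Define $b'$ from $\beta'$ in the same way. Then \eqref{fiberEq} says that $j_*(\mathrm{pt}\times(b+b'-S))=0$.

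Every boundary divisor of $G$ is the restriction of a divisor $\delta_{0,J}$ with $J\subsetneq I_i$, and these divisors generate the Chow ring of $G$. So $b+b'=S$. As $S$ is extreme, $b$ is a multiple of $S$.

\textbf{Step 4:} We show that everything else vanishes by comparing degrees. We have
$$\binom{d}{t}(\beta+\beta')\cdot A_1^eA_2^t=\binom{d}{t}(Z\cdot A_1^e)(S\cdot A_2^t)=j_*([Z]\times S)\cdot A^d.$$
On the other hand,
$$j_*([Z]\times S)\cdot A^d=(\gamma_1+\gamma_2+\gamma_1'+\gamma_2')\cdot A^d+\sum_a\binom{d}{a}(\beta+\beta')\cdot A_1^{d-a}A_2^a.$$
All terms on the right are nonnegative, and the term with $a=t$ already equals the total. So the others vanish. By (P1), $\gamma_1=\gamma_2=0$. Moreover $\beta\cdot A_2^{t+1}(A_1+A_2)^{e-1}=0$, so $\beta\cdot A_2^{t+1}=0$. Lemma \ref{kunnethLem} now gives $\beta=[Z]\times b$. Hence $\alpha=j_*([Z]\times b)$ is a multiple of $j_*([Z]\times S)$.
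\end{proof}

\section{Proof of Theorem \ref{mainThm} and Its Corollaries}\label{Section6}

\begin{lem}\label{productLem}
Let $G_1$ and $G_2$ be products of spaces $\M_{0,k}$. If $S_i\in\PEff_{t_i}(G_i)$ is extreme for $i=1,2$, then $S_1\times S_2$ is extreme in $\PEff_{t_1+t_2}(G_1\times G_2)$.
\end{lem}
\begin{proof}
Suppose $S_1\times S_2=\beta+\beta'$ with $\beta,\beta'$ pseudoeffective. The $(t_i+1)$-st power of an ample divisor on $G_i$ kills $S_1\times S_2$, so it kills $\beta$. Applying Lemma \ref{kunnethLem} to both factors gives $\beta\in N_{t_1}(G_1)\otimes N_{t_2}(G_2)$.

Let $\theta$ be a product of $t_2$ ample divisors on $G_2$. The pushforward of $\beta\cdot\theta$ to $G_1$ is a pseudoeffective summand of a multiple of $S_1$, so it lies in $\mathbb{R}S_1$. Such classes $\theta$ span $N^{t_2}(G_2)$, and hence $\beta\in S_1\otimes N_{t_2}(G_2)$. By symmetry, $\beta$ is a multiple of $S_1\times S_2$.
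\end{proof}

\begin{proof}[Proof of Theorem \ref{mainThm}]
\textbf{Case 1:} Suppose $g=0$. We induct on $n$. If every vertex is trivalent, then $\Delta_\Gamma$ is a point and there is nothing to prove. Otherwise choose a vertex of valence at least $4$. The branches at this vertex partition the markings. Choose one marking from each branch to form $R$.

In the notation of \eqref{gluing}, we have $\Delta_\Gamma=j(\M_{0,R}\times S)$, where $S$ is a product of strata in spaces with fewer than $n$ markings. By induction and Lemma \ref{productLem}, $[S]$ is extreme. The variety $Z=\M_{0,R}$ is isolated in itself and has positive dimension, and its $\psi$-classes are nonzero. So Theorem \ref{tailThm} applies.

\textbf{Case 2:} Suppose $g>0$. Replace each maximal rational tail of $\Gamma$ by a leg, labeled by one of the markings on that tail. This gives a stable graph $\Gamma_0$ with a set of legs $R$ and no vertex of genus $0$. We have $\Delta_\Gamma=j(\Delta_{\Gamma_0}\times S)$, where $S\subset G$ is a product of strata. By Case 1 and Lemma \ref{productLem}, $[S]$ is extreme.

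If $\Gamma_0$ has no edges, then $\Delta_{\Gamma_0}=\M_{g,R}$ is isolated. If it has $c\geq 1$ edges, then our hypotheses give $g\geq 2$ and $\Gamma_0\in\mathcal{T}_c\cup\mathcal{G}_c$. In that case $\Delta_{\Gamma_0}$ is isolated by Theorem \ref{faceThm}. Every vertex of $\Gamma_0$ has positive genus, so $\dim\Delta_{\Gamma_0}>0$. Each $\psi_i$ restricts to a $\psi$-class on a factor $\M_{g_v,n_v}$ with $g_v>0$, so $[\Delta_{\Gamma_0}]\cdot\psi_i\neq 0$. Theorem \ref{tailThm} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rtCor}]
If $g>0$ and some vertex of $\Gamma$ has genus $g$, then $\Gamma$ is a tree and all other vertices lie on rational tails. If $g=0$, Theorem \ref{mainThm} has no hypothesis.
\end{proof}

\begin{proof}[Proof of Corollary \ref{countCor}]
There are finitely many connected graphs with $c$ edges. One with $V$ vertices has $O(g^{V-1})$ assignments of genera to its vertices with total genus $g$. We have $V\leq c+1$, with equality only for trees. On a tree, $O(g^{c-1})$ assignments give some vertex genus $0$, while $\binom{g-1}{c}$ do not. So $\mathcal{T}_c$ accounts for a proportion $1-O(1/g)$ of the strata of codimension $c$. Finally, $\mathcal{T}_{g-1}$ is the set of trees on $g$ vertices, all of genus $1$. Both claims now follow from Theorem \ref{faceThm}.
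\end{proof}

The hypothesis on rational components in Theorem \ref{mainThm} cannot be removed altogether. The relation below can be read off from the intersection numbers of Faber \cite{Fab96} and of Gibney, Keel and Morrison \cite{GKM02}.

\begin{ex}\label{notExtreme}
Let $g\geq 3$. We form three one-dimensional strata of $\M_g$ from a moving four-pointed rational curve and fixed, maximally degenerate, connected curves.
\begin{itemize}
\item For $F$, attach all four points to a curve of genus $g-3$.
\item For $F'$, attach three points to a curve of genus $g-3$ and the fourth to a curve of genus $1$.
\item For $F''$, attach two points to a curve of genus $g-2$ and glue the other two together.
\end{itemize}
As families over $\M_{0,4}$, their degrees against $a\lambda-b_0\irr-\sum_{i>0}b_i\delta_i$ are $b_0$, $b_1$ and $2b_0-b_1$. Thus $2F\equiv F'+F''$. The classes $F'$ and $F''$ are not proportional, so $F$ is not extreme.
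\end{ex}

\end{document}
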